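\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Grass}{\mathrm{Grass}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Euler}{\mathrm{Euler}}
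\newcommand{\res}{\operatornamewithlimits{Res}}

\title{Structure constants, blow-up trees and Thom polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B\'erczi's blow-up tree formula for the Thom
polynomials of Morin singularities, in all dimensions $n\le m$. A global slice
for the unipotent reparametrisations replaces non-reductive geometric invariant
theory, and no residue vanishing theorem is needed. The proof also covers leaves
of positive dimension, which we show to be unavoidable for singularities of high
order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The main theorem of B\'erczi \cite{B} writes the Thom polynomial of a Morin
singularity as the iterated residue of a sum over certain leaves of a blow-up
tree. We show that these leaves are the torus fixed points on a resolution of an
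affine variety, the variety of structure constants of the Morin algebra. The
theorem then follows from the push-forward formula for projective bundles and
one application of torus localisation.

Let $f:N\to M$ be a sufficiently generic holomorphic map between manifolds of
dimensions $n\le m$. By a principle of Thom \cite{Th}, the closure of the locus
where $f$ has a prescribed singularity is dual to a universal polynomial in the
Chern classes of $TN$ and $f^*TM$. We write $\Tp_k^{n,m}$ for this polynomial in
the case of the Morin singularity, whose nilpotent algebra is
$A_k=s\CC[s]/(s^{k+1})$. It was found by Porteous \cite{Po} for $k=1$, by Ronga
\cite{Ro} for $k=2$, and by Rim\'anyi \cite{Ri} for $k\le 8$ and $m=n$.

B\'erczi and Szenes \cite{BSz} gave a residue formula for all $k$, in terms of
the multidegree $Q_k$ of a Borel orbit closure. Feh\'er and Rim\'anyi \cite{FR}
extended the localisation method to other contact singularities, and Kazarian
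\cite{Ka} derived the residue formula from his non-associative Hilbert scheme.
The formula of \cite{B} trades $Q_k$ for weights that can be read off a sequence
of blow-ups. Its proof constructs a non-reductive GIT quotient, integrates over
it using the moment map theory of \cite{BK}, and compares the result with the
integral formula of \cite{BSz}. A residue vanishing theorem, which requires
$n\gg k$, then removes most of the fixed points.

Our proof uses none of these tools, and occupies
\S\S\ref{sec:loc}--\ref{sec:min}. It has two halves. The first is Kazarian's
argument, which we give in full for $A_k$ and for which we claim no novelty. The
second, Proposition \ref{prop:slice}, is the new step. It rests on the classical
device of parametrising a curve by its first coordinate, familiar from the
theory of jet differentials \cite{De}. The polynomial $Q_k$ links the two halves
and is never computed.

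We add a remark on the scope of the theorem. We prove the formula for every
equivariant sequence of blow-ups that resolves the test curve map, however its
centres are chosen. So we do not examine the particular rule for choosing
centres in \cite[\S11]{B}, or its termination. That some sequence exists follows
from equivariant elimination of indeterminacy, which plays no part in the proof
of the formula. In \cite{B} the leaves are asserted to be isolated points. We
show in \S\ref{sec:murphy} that for large $k$ no sequence has this property, so
a statement valid for all $k$ has to allow leaves of positive dimension. Ours
does, and for isolated leaves it is the formula of \cite{B}.

\section{The strategy and the result}\label{sec:strategy}

Fix $k\ge1$ and $1\le n\le m$. Let $J_k(n,m)=J_k(n,1)\otimes\CC^m$ be the space
of $k$-jets of maps $(\CC^n,0)\to(\CC^m,0)$. The components of a jet $\Psi$
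generate an ideal $I_\Psi$ in the nilpotent algebra $J_k(n,1)$, and we put
\[
\Sigma_k=\{\Psi\in J_k(n,m): J_k(n,1)/I_\Psi\simeq A_k\}.
\]
By definition, $\Tp_k^{n,m}$ is the $\GL(n)\times\GL(m)$-equivariant class of
$\overline{\Sigma}_k$ in $J_k(n,m)$. With $\lambda_a$ and $\theta_b$ the Chern
roots of $\CC^n$ and $\CC^m$, we write
\[
c_{TM-TN}(x)=\prod_{b=1}^m(1+\theta_bx)\Big/\prod_{a=1}^n(1+\lambda_ax).
\]

As in \cite[\S9.3]{B}, let $U_0$ be the affine space with coordinates
\[
\bB=\{t\}\cup\{\beta_{ij}:1\le i\le j\le k,\ (i,j)\ne(1,1)\},
\]
and set $\beta_{11}=1$. A point of $U_0$ defines a test curve with components
\[
y_i=t\,b_i\in A_k,\qquad b_i=\sum_{j\ge i}\beta_{ij}s^j\qquad(1\le i\le k).
\]
This identifies the open set $U_0^\circ=\{t\beta_{22}\cdots\beta_{kk}\ne0\}$
with the set of bases of $A_k$ in which $y_i$ has order $i$. The automorphisms
of $A_k$ are the substitutions $\varphi=\alpha_1s+\dots+\alpha_ks^k$ with
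$\alpha_1\neq0$. They form the group $\Diff_k=U\rtimes\CC^*$, where
$U=\{\alpha_1=1\}$ and $\CC^*=\{\alpha_1s\}$, and they act on $U_0$ by
\[
(t,b_i)\cdot\varphi=(\alpha_1t,\ \alpha_1^{-1}\,b_i\circ\varphi).
\]
Rescaling the $y_i$ gives a commuting action of $T=(\CC^*)^k$. If
$z_1,\dots,z_k$ and $z$ are the basic weights of $T$ and $\CC^*$, then the
coordinates are scaled with the weights
\begin{equation}\label{eq:initial}
\gamma(t)=z+z_1,\qquad \gamma(\beta_{ij})=(j-1)z+z_i-z_1 .
\end{equation}

Let $\Grass=\Grass_k(\Sym^{\le k}\CC^k)$ be the Grassmannian of $k$-dimensional
quotients of $J_k(k,1)$. The \emph{test curve map} $\phi:U_0^\circ\to\Grass$
sends a basis to the quotient $J_k(k,1)\to A_k$, $x_i\mapsto y_i$. It is
$T$-equivariant, and its fibres are the $\Diff_k$-orbits. The distinguished
point $\bg=[e_1\wedge\dots\wedge e_k]$ is the quotient by $(x_1,\dots,x_k)^2$.

For a smooth $\CC^*$-variety $X$, the \emph{minimal weight space} $X_{\min}$ is
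the set of fixed points at which no tangent weight is negative.

\begin{definition}\label{def:model}
A \emph{model} is a smooth irreducible quasi-projective
$T\times\Diff_k$-variety $X$ with an equivariant birational morphism $X\to U_0$,
such that $X_{\min}$ is nonempty and projective and $\phi$ extends to a morphism
$\tilde\phi:X\to\Grass$. Its \emph{leaves} are the connected components of
$(X_{\min})^T$. A leaf is \emph{contributing} if $\tilde\phi$ maps it to $\bg$.
\end{definition}

Any sequence of blow-ups along smooth invariant centres that resolves $\phi$
gives a model (\S\ref{subsec:exist}). This is the setting of \cite[\S2]{B}, where
the blown-up space is called $\mathrm{Jet}_k$; we keep only its part over $U_0$,
which contains all the leaves. For such a model, the tangent weights
$\gamma^L(\beta)$, $\beta\in\bB$, at a point of a leaf $L$ are found by
following the images of this point through the blow-ups. At each stage, in
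homogeneous local coordinates, the centre is the zero set of a \emph{cluster}
$\cC\subset\bB$, and we pass to the origin of the chart of some $c\in\cC$ of
minimal $\CC^*$-weight. Starting from \eqref{eq:initial}, the weights change by
\[
\gamma(\beta)\longmapsto
\begin{cases}
\gamma(\beta)-\gamma(c)&\text{if }\beta\in\cC\setminus\{c\},\\
\gamma(\beta)&\text{otherwise.}
\end{cases}
\]
The clusters and the chosen variables label the nodes and edges of the
\emph{blow-up tree}.

Throughout, $\res_{z=\infty}h\,dz$ is the coefficient of $z^{-1}$ in the
expansion of the rational function $h$ at infinity. We write
$\res_{\bz=\infty}$ for $\res_{z_1=\infty}\cdots\res_{z_k=\infty}$, the
rightmost residue being taken first.

\begin{maintheorem}
Let $k\ge1$ and $1\le n\le m$. For every model $X$,
\begin{multline*}
\Tp_k^{n,m}=\res_{\bz=\infty}\res_{z=\infty}
\sum_{L\subset\tilde\phi^{-1}(\bg)}
\frac{(k-1)!\,z^{k-1}(z_1\cdots z_k)^{m-n}\prod_{i<j}(z_i-z_j)}
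{\prod_{\beta\in\bB}\gamma^L(\beta)}\\
\times\prod_{i=1}^kc_{TM-TN}(1/z_i)\,dz\,d\bz ,
\end{multline*}
where the sum runs over the contributing leaves. If $\dim L>0$, the factor
$1/\prod_\beta\gamma^L(\beta)$ is to be read as $\int_L1/\Euler(\cN_{L/X})$,
where $\cN$ denotes the normal bundle. For every $k$ there is a model obtained
from $U_0$ by blow-ups along smooth invariant centres.
\end{maintheorem}

The residue in $z$ is implicit in the statement of \cite{B} and explicit in the
examples there. If every residue is given the opposite sign, as in
\cite[\S9.1]{B}, the formula needs a factor $(-1)^{k+1}$.

The proof has three steps. Let $Y$ be the closure of the set of structure
constants of the bases in $U_0^\circ$.

1) A tower of projective bundles expresses $\Tp_k^{n,m}$ through the multidegree
of $Y$.

2) Every model splits as $X'\times U$, and $X_{\min}$ is a divisor in $X'$. The
factor $(k-1)!\,z^{k-1}$ cancels the weights of $U$, and the residue in $z$
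removes the normal weight of this divisor.

3) The part of $X_{\min}$ over the affine chart of $\Grass$ centred at $\bg$ is
a resolution of $Y$. Localisation on it turns the multidegree into a sum over
the contributing leaves.

\section{Equivariant localisation and multidegrees}\label{sec:loc}

We work in equivariant Chow groups with rational coefficients, and use three
standard facts.

\emph{Projective bundles} \cite[\S3.1--3.2]{Fu}. Let $\pi$ be the projection
from the bundle of lines in a vector bundle with Chern roots $\epsilon_a$, and
let $\zeta=c_1(\cO(-1))$. For a polynomial $h$ with coefficients from the base,
\begin{equation}\label{eq:gysin}
\pi_*h(\zeta)=-\res_{\zeta=\infty}
\frac{h(\zeta)\,d\zeta}{\prod_a(\epsilon_a-\zeta)} .
\end{equation}

\emph{Attracting sets} \cite[Theorem 4.1]{BB}. Let $\CC^*$ act on a smooth
quasi-projective variety $X$, and let $F$ be a component of the fixed locus.
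Then $F$ is smooth, the set of $x$ with $\lim_{\alpha\to0}\alpha x\in F$ is
locally closed, and the limit map makes it a locally trivial bundle of affine
spaces over $F$. The fibre dimension is the number of positive tangent weights
along $F$. Thus $F$ attracts an open set exactly when $F\subset X_{\min}$. If
$X$ is irreducible, there is at most one such $F$.

\emph{Localisation} \cite[Theorem 2]{EG}. For a smooth $T$-variety $F$, not
necessarily complete, $[F]$ is the sum of the push-forwards of
$[L]/\Euler(\cN_{L/F})$ over the components $L$ of $F^T$, once the nonzero
weights are inverted.

Suppose that $F$ maps equivariantly, properly and birationally onto a closed
subvariety $Y$ of a $T$-module $W$ with no zero weight. Each $L$ is then
complete and maps to the origin, whose class is $\Euler(W)$. Pushing the last
identity forward to $W$, we find that the multidegree
$[Y]\in\QQ[z_1,\dots,z_k]$ satisfies
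\begin{equation}\label{eq:loc}
\frac{[Y]}{\Euler(W)}=\sum_{L\subset F^T}\int_L\frac1{\Euler(\cN_{L/F})}.
\end{equation}
This is the usual way to compute an equivariant multiplicity on a resolution;
see Brion \cite[\S4]{Br}.

\section{The non-associative model of Morin singularities}\label{sec:tower}

Let $\Alg$ be the vector space of commutative, possibly non-associative,
multiplications
\[
y_iy_j=\sum_{i+j\le l\le k}q_{ij}^l\,y_l
\]
on a space with basis $y_1,\dots,y_k$. It is acted on by the Borel group
$B_k\supset T$ of base changes that preserve the subspaces
$\langle y_i,\dots,y_k\rangle$. The weight of $q_{ij}^l$ is $z_i+z_j-z_l$, so
\[
\Euler(\Alg)=\prod_{i\le j,\ i+j\le l\le k}(z_i+z_j-z_l).
\]
Taking structure constants gives a map $q:U_0^\circ\to\Alg$. Its image is a
$B_k$-orbit $Y^\circ$, and its fibres are the free orbits of $\Diff_k$. The
closure $Y$ of $Y^\circ$ is therefore irreducible of dimension $\binom k2$. All
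multiplications in $Y$ are associative, and their $(k+1)$-fold products vanish.
Let $Q_k(\bz)$ be the multidegree of $Y$ in $\Alg$.

The following formula is due to B\'erczi and Szenes \cite{BSz}. The proof is
that of Kazarian \cite{Ka}, and the incidence variety in it goes back to Damon
(see \cite[\S4]{FR}).

\begin{proposition}\label{prop:tower}
For $1\le n\le m$,
\[
\Tp_k^{n,m}=\res_{\bz=\infty}\frac{Q_k(\bz)}{\Euler(\Alg)}\prod_{i<j}(z_i-z_j)
\prod_{i=1}^kz_i^{m-n}c_{TM-TN}(1/z_i)\,d\bz .
\]
\end{proposition}

\begin{proof}
\emph{The tower.} Put $V=\CC^n$, let $P_0$ be a point, and let $D_0=0$. We
construct $P_l\to P_{l-1}$ and bundles
$D_1\subset\dots\subset D_l\subset V\oplus S_l$ on $P_l$, where $D_i$ has rank
$i$ and
\[
S_l=\sum_{i,j\ge1,\ i+j\le l}D_iD_j\subset\Sym^2D_{l-1}.
\]
Namely, $P_l$ is the bundle of lines in $(V\oplus S_l)/D_{l-1}$, and
$D_l/D_{l-1}$ is the tautological line. Write $P=P_k$ and
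$z_l=c_1(D_l/D_{l-1})$.

In a frame $e_1,\dots,e_k$ of $D_k$ adapted to the flag, the inclusions
$D_l\subset V\oplus S_l$ read
\[
e_l\longmapsto v_l+\sum_{i+j\le l}q_{ij}^l\,e_i\otimes e_j
\qquad(v_l\in V,\ q_{ij}^l=q_{ji}^l).
\]
The only condition on the $l$th vector is that it be independent of the
preceding ones. So the $B_k$-bundle of adapted frames is an open subset
$\Omega\subset V^k\times\Alg$. Dually, a point of $P$ is an isomorphism class of
the following data: a $k$-dimensional space $E=D_k^*$ with a complete flag
$E=E_1\supset E_2\supset\cdots$, a commutative multiplication with
$E_iE_j\subset E_{i+j}$, and a linear map $v:V^*\to E$ with
$v(V^*)+E\cdot E=E$.

Let $P_Y=(\Omega\cap(V^k\times Y))/B_k$. This is an irreducible closed
subvariety of $P$. Its class is $Q_k(z_1,\dots,z_k)$, because the projection
$\Omega\to\Alg$ is smooth and equivariant.

\emph{The incidence variety.} Over $P_Y$ the algebra $E$ is associative, and
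$E^{k+1}=0$. Hence $v$ extends to a surjective homomorphism $J_k(n,1)\to E$. Let
$\cK\subset P_Y\times J_k(n,m)$ be the kernel of the resulting surjection of
vector bundles $J_k(n,m)\to D_k^*\otimes\CC^m$.

Consider the open subset of $\cK$ where the multiplication lies in $Y^\circ$ and
$I_\Psi$ is the whole kernel of $J_k(n,1)\to E$. It projects bijectively onto
$\Sigma_k$. Indeed, at such a point $E=J_k(n,1)/I_\Psi\simeq A_k$, the flag
consists of the powers of $E$, and $v$ is induced by the quotient map.
Conversely, for each $\Psi\in\Sigma_k$ these data define such a point. Since
$\cK$ is irreducible, its proper projection to $J_k(n,m)$ is birational onto
$\overline\Sigma_k$. Therefore
\[
\Tp_k^{n,m}=\int_{P_Y}\Euler(D_k^*\otimes\CC^m)
=\int_PQ_k(\bz)\prod_{l=1}^k\prod_{b=1}^m(\theta_b-z_l).
\]

\emph{Integration.} The Chern roots of $S_l$ are the $z_i+z_j$ with $i\le j$ and
$i+j\le l$. Applying \eqref{eq:gysin} for $l=k,\dots,1$ gives
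\[
\Tp_k^{n,m}=(-1)^k\res_{\bz=\infty}
\frac{Q_k(\bz)\prod_{i<l}(z_i-z_l)}{\Euler(\Alg)}
\prod_{l=1}^k\frac{\prod_b(\theta_b-z_l)}{\prod_a(\lambda_a-z_l)}\,d\bz .
\]
Now replace $\bz$ by $-\bz$ in the rational function. This absorbs the sign
$(-1)^k$. It leaves the first fraction unchanged, since that fraction is
homogeneous of degree $\binom k2-\dim Y=0$, and it turns the $l$th remaining
factor into $z_l^{m-n}c_{TM-TN}(1/z_l)$.
\end{proof}

\section{The minimal weight space versus the Borel orbit}\label{sec:min}

\subsection{The slice}

\begin{proposition}\label{prop:slice}
Let $X$ be a model and let $F=X_{\min}$.
\begin{enumerate}
\item We have $\Euler(\cN_{F/X})=(k-1)!\,z^{k-1}(z+\nu)$, where $\nu$ is the
first Chern class of a $T$-equivariant line bundle on $F$.
\item There is a $T$-invariant open set $F^\circ\subset F$ with a proper
birational $T$-morphism $F^\circ\to Y$. The components of $(F^\circ)^T$ are the
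contributing leaves.
\end{enumerate}
\end{proposition}

\begin{proof}
The series $b_1=s+\beta_{12}s^2+\dots+\beta_{1k}s^k$ is itself an element of
$U$, and the morphism $b_1:X\to U$ satisfies $b_1(x\cdot u)=b_1(x)\circ u$. Let
$X'\subset X$ and $U_0'\subset U_0$ be the fibres over the identity. Then
\[
X'\times U\to X,\qquad (x,u)\mapsto x\cdot u
\]
is an isomorphism, with inverse $x\mapsto(x\cdot b_1(x)^{-1},b_1(x))$, and the
same holds for $U_0$. So $X'$ is smooth, irreducible and birational to $U_0'$.
It is cut out transversally by $\beta_{12},\dots,\beta_{1k}$, whose weights are
$z,2z,\dots,(k-1)z$. These functions vanish at all $\CC^*$-fixed points, so
\begin{equation}\label{eq:U}
F=X'_{\min},\qquad \Euler(\cN_{X'/X})=(k-1)!\,z^{k-1}.
\end{equation}

On $U_0'$ we have $y_1=ts$, and an automorphism of $A_k$ that preserves the line
$\CC s$ lies in $\CC^*$. Hence the fibres of $\phi$ on $U_0'\cap U_0^\circ$ are
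the $\CC^*$-orbits. In particular, the closure $Z$ of the image of $\phi$ has
dimension $\dim X'-1$.

The limit map $\ell(x)=\lim_{\alpha\to0}\alpha x$ is a morphism from a dense
open subset of $X'$ onto $F$, and $\tilde\phi\circ\ell=\tilde\phi$ by
invariance. So $\tilde\phi(F)=Z$. Choose an invariant dense open set
$X''\subset X'$ on which $\ell$ is defined and which embeds in
$U_0'\cap U_0^\circ$. If $x,x'\in X''$ and
$\tilde\phi(\ell(x))=\tilde\phi(\ell(x'))$, then $x$ and $x'$ lie in one
$\CC^*$-orbit, so $\ell(x)=\ell(x')$. Thus $\tilde\phi$ is injective on the
dense constructible set $\ell(X'')\subset F$, and $F\to Z$ is birational.

It follows that $F$ is a divisor in $X'$. Let $a>0$ be the $\CC^*$-weight of its
normal bundle. The $a$th roots of unity act trivially on the tangent space of
$X'$ at a point of $F$, hence trivially on $X'$. As $t$ has $\CC^*$-weight $1$,
this forces $a=1$. Together with \eqref{eq:U}, this proves (1).

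Let $G\subset\Grass$ be the affine chart of quotients in which $x_1,\dots,x_k$
form a basis. Its coordinates are the coefficients of $x_l$ in the monomials
$x_{i_1}\cdots x_{i_r}$, $r\ge2$. Their weights $z_{i_1}+\dots+z_{i_r}-z_l$ are
nonzero, so the origin $\bg$ is the only $T$-fixed point of $G$. Every
multiplication in $Y$ defines a quotient $x_i\mapsto y_i$, and this gives a
$T$-morphism $Y\to G$. It is a closed embedding, because the $q_{ij}^l$ are
among the coordinates of $G$. Its composite with $q$ is $\phi$, so its image is
$Z\cap G$. Therefore $F^\circ=F\cap\tilde\phi^{-1}(G)$ satisfies (2).
\end{proof}

\subsection{Integration on the blow-up}
For a leaf $L$, Proposition \ref{prop:slice}(1) gives
\[
\res_{z=\infty}\int_L\frac{(k-1)!\,z^{k-1}\,dz}{\Euler(\cN_{L/X})}
=\res_{z=\infty}\int_L\frac{dz}{(z+\nu)\,\Euler(\cN_{L/F})}
=\int_L\frac1{\Euler(\cN_{L/F})}.
\]
Sum over the contributing leaves, and apply \eqref{eq:loc} to the map
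$F^\circ\to Y\subset\Alg$ of Proposition \ref{prop:slice}(2). We obtain
\begin{equation}\label{eq:partial}
\res_{z=\infty}\sum_{L\subset\tilde\phi^{-1}(\bg)}
\int_L\frac{(k-1)!\,z^{k-1}\,dz}{\Euler(\cN_{L/X})}
=\frac{Q_k(\bz)}{\Euler(\Alg)} .
\end{equation}
For an isolated leaf, $\Euler(\cN_{L/X})=\prod_\beta\gamma^L(\beta)$.
Substituting \eqref{eq:partial} into Proposition \ref{prop:tower} gives the
formula of the Main Theorem.

\subsection{Blow-ups give models}\label{subsec:exist}
The minimal weight space of $U_0$ is the origin. Suppose that $X_{\min}$ is
nonempty and projective, and let $\tilde X\to X$ be the blow-up of a smooth
invariant centre. By properness, a general point of $\tilde X$ has a limit, and
this limit lies over $X_{\min}$. So $\tilde X_{\min}$ is nonempty and closed in
the preimage of $X_{\min}$, hence projective. A sequence of such blow-ups
therefore gives a model as soon as $\phi$ becomes regular.

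By \cite[Theorem 1]{RY}, an equivariant rational map to a complete variety
becomes regular after finitely many blow-ups along smooth invariant centres.
Applied to $\phi$ and the group $T\times\Diff_k$, this gives the last assertion
of the Main Theorem. \qed

\begin{remark}
It suffices that each centre be smooth at the $T$-fixed points of $X_{\min}$. By
Borel's fixed point theorem its singular locus then misses $X_{\min}$, and
Definition \ref{def:model} allows us to delete that locus. This accommodates the
smoothening step of \cite[\S11.2]{B}, which adds higher order terms to the local
coordinates at a fixed point and does not alter their weights.
\end{remark}

\section{Examples: Thom polynomials for $k\le4$}

For $k=2$, blowing up the cluster $\{t,\beta_{22}\}$ gives a model. The
contributing leaf is the origin of the chart with coordinates
$t/\beta_{22}=q_{11}^2$, $\beta_{12}$, $\beta_{22}$, whose weights are
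$2z_1-z_2$, $z$, $z+z_2-z_1$. With $r=m-n+1$ we recover Ronga's formula
\[
\Tp_2^{n,m}=\res_{\bz=\infty}\frac{z_1-z_2}{2z_1-z_2}
\prod_{i=1}^2z_i^{r-1}c_{TM-TN}(1/z_i)\,d\bz
=c_r^2+\sum_{i\ge1}2^{i-1}c_{r+i}c_{r-i}.
\]

For $k=3$ we have $Y=\Alg=\CC^3$. The contributing leaf found in
\cite[\S10.1]{B} carries the three weights of $\Alg$, together with $z$, $2z$
and $z+z_3-2z_1$, in agreement with Proposition~\ref{prop:slice}.

For $k=4$ the variety $Y\subset\CC^7$ is the quadric
$q_{11}^2q_{22}^4=q_{12}^3q_{13}^4$. It is resolved by adjoining the ratio
$q_{13}^4/q_{11}^2=q_{22}^4/q_{12}^3\in\PP^1$, of weight $z_2+z_3-z_1-z_4$.
There are two fixed points. After cancelling the weights of the three
coordinates absent from the equation, \eqref{eq:loc} becomes
\begin{multline*}
\frac{2z_1+z_2-z_4}{(2z_1-z_2)(z_1+z_2-z_3)(z_1+z_3-z_4)(2z_2-z_4)}\\
=\frac1{z_2+z_3-z_1-z_4}
\left(\frac1{(2z_1-z_2)(z_1+z_2-z_3)}-\frac1{(z_1+z_3-z_4)(2z_2-z_4)}\right).
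\end{multline*}
This explains the partial fraction identity observed in \cite[\S10.2]{B}.

\begin{remark}
The algorithm of \cite{B} requires $\Diff_k$-invariant centres, but the trees
printed there for $k=4,5$ use clusters containing $\beta_{12}$, which are only
$T\times\CC^*$-invariant. For such blow-ups \eqref{eq:partial} still holds up to
a constant factor. Indeed, the class
$\res_{z=\infty}z^{k-1}dz/\Euler(\cN_{F/X})$ has degree
$k-\operatorname{codim}F=\dim F-\dim Y$. Its push-forward along the proper map
$F^\circ\to Y$ is thus a rational multiple of $[Y]$, and we localise as before.
By the identity above, the factor is $1$ for the terms found in
\cite[\S10.2]{B}.
\end{remark}

\section{The blowing up process: isolated vs non-isolated leaves}
\label{sec:murphy}

This section is not used in the proof of the Main Theorem. It shows that the
clause on leaves of positive dimension cannot be dropped.

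\begin{theorem}\label{thm:murphy}
For all sufficiently large $k$, every model has a contributing leaf of positive
dimension.
\end{theorem}

Such a leaf has a zero among its weights $\gamma^L(\beta)$. Expanding the
inverse Euler class shows that its term in the Main Theorem is still a linear
combination of reciprocals of products of the nonzero $\gamma^L(\beta)$, with
repetitions allowed.

We find the moduli of curves inside the fixed loci of subtori on $Y$. The idea
of using truncated coordinate rings in this way is taken from Erman \cite{Er}
and from Farkas, Pandharipande and Sammartano \cite{FPS}. The first degeneration
below is akin to those of B\'erczi and Svendsen \cite{BSv}, who show that
monomial algebras are limits of curvilinear ones.

Fix $g,d\ge1$ and $k\ge(d+1)^g$. Give the monomial
$x_1^{a_1}\cdots x_g^{a_g}$ of $J_d(g,1)$ the label $\sum_ia_i(d+1)^{i-1}$.
These labels are distinct and form a subset $\Gamma\subset\{1,\dots,k\}$. For
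$i\in\Gamma$, let $\deg i$ be the degree of the monomial labelled $i$.

\begin{lemma}\label{lem:degen}
Let $I\subset J_d(g,1)$ be a homogeneous ideal. Then $J_d(g,1)/I$ has a basis
$(y_i)_{i\in\Lambda}$, with $\Lambda\subset\Gamma$ and $y_i$ homogeneous of
degree $\deg i$, whose structure constants, extended by zero, form a point
of~$Y$.
\end{lemma}

\begin{proof}
Suppose that $q\in Y$, and that $w:\{1,\dots,k\}\to\ZZ$ satisfies
$w(i)+w(j)\ge w(l)$ whenever $q_{ij}^l\ne0$. The limit of $q$ under the
one-parameter subgroup $w$ of $T$ lies in $Y$. It is obtained by erasing the
constants for which the inequality is strict.

Start from the multiplication $y_iy_j=y_{i+j}$. Put $w(i)=2\deg i$ on $\Gamma$
and $w(i)=2d+1$ elsewhere. If $i,j\in\Gamma$ and $\deg i+\deg j\le d$, then
$w(i)+w(j)=w(i+j)$. In all other cases $w(i)+w(j)\ge2d+2>w(i+j)$. The limit is
the multiplication of $J_d(g,1)$ in its monomial basis, extended by zero.

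Next, put each graded piece of $I$ in echelon form. After a degree-preserving
base change in $B_k$, the ideal $I$ is then spanned by the $y_i$ with $i$ in a
subset $\Gamma'\subset\Gamma$. Put $w(i)=-i^2$ on $\Gamma'$ and $w(i)=0$
elsewhere, and suppose that $q_{ij}^l\ne0$. If $l\in\Gamma'$, then
$w(i)+w(j)\ge-i^2-j^2>-l^2$, because $l\ge i+j$. If $l\notin\Gamma'$, then
$i,j\notin\Gamma'$ because $I$ is an ideal, and $w(i)+w(j)=w(l)=0$. The limit is
the required point, with $\Lambda=\Gamma\setminus\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:murphy}]
Take $g=25$, and let $p(e)=24(2e-1)$ be the Hilbert polynomial of a canonical
curve of genus $g$. By Gotzmann's regularity and persistence theorems \cite{Go},
we can fix $d\ge3$ with two properties. Every subscheme of $\PP^{g-1}$ with
Hilbert polynomial $p$ is cut out by its equations of degree $d-1$. Conversely,
if a homogeneous ideal has codimension $p(e)$ in the degrees $e=d-1$ and $e=d$,
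then its part of degree $d-1$ cuts out a subscheme with Hilbert polynomial $p$.
Let $k\ge(d+1)^g$.

By Max Noether's theorem, the canonical ring of a non-hyperelliptic curve of
genus $g$ is generated in degree one. So Lemma \ref{lem:degen} applies to its
truncation to degrees $1,\dots,d$. For each of the finitely many sets $\Lambda$
that arise, let $T_\Lambda\subset T$ be the subtorus that scales $y_i$ by
$\tau^{\deg i}$ for $i\in\Lambda$, and scales the other $y_i$ independently. The
coordinate $q_{ij}^l$ is $T_\Lambda$-invariant exactly when $i,j,l\in\Lambda$
and $\deg i+\deg j=\deg l$. Thus $Y^{T_\Lambda}$ consists of graded associative
algebras with basis $(y_i)_{i\in\Lambda}$, and it contains the points given by
the lemma for this $\Lambda$.

Give $Y^{T_\Lambda}$ its reduced structure. The open subset of algebras
generated in degree one carries a family of subschemes of $\PP^{g-1}$ with
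constant Hilbert polynomial $p$, hence a flat family. The smaller open subset
where the fibre is a smooth connected curve maps to the moduli space $M_g$. As
$\Lambda$ varies, the images contain every non-hyperelliptic curve. So, for some
$\Lambda$, an irreducible component of $Y^{T_\Lambda}$ dominates $M_g$.

Now suppose that a model has only isolated contributing leaves, so that
$(F^\circ)^T$ is finite. The map $F^\circ\to Y$ is proper and surjective, so
$(F^\circ)^{T_\Lambda}\to Y^{T_\Lambda}$ is surjective by Borel's fixed point
theorem. Hence some component $C$ of $(F^\circ)^{T_\Lambda}$ dominates $M_g$. It
is smooth, $T$-invariant and proper over $\Alg$.

Choose a one-parameter subgroup of $T$ with the same fixed points on $F^\circ$
as $T$, on which all the weights $z_i+z_j-z_l$ are positive. This is possible
because these weights are positive near $(1,\dots,1)$. The subgroup contracts
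$\Alg$ to the origin, so every point of $C$ has a limit in the finite set $C^T$.
By \S\ref{sec:loc}, $C$ is a finite union of locally closed affine spaces, and
is therefore rational. But $M_{25}$ is of general type by Harris and Mumford
\cite{HM}, so no rational variety dominates it.
\end{proof}

\end{document}
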